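\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\begin{document}
\baselineskip=15pt

\begin{center}
\LARGE{\bf Dymnikova black hole in perfect fluid dark matter and a cloud of strings: Exact Phase Structure, Dynamics and QPO Bounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Dymnikova black hole with core scale $r_0$, surrounded by perfect fluid dark matter of strength $\lambda$ and a string cloud of strength $\alpha$, was recently reported to have a Hawking temperature with a single peak. In this work, we determine analytically when this is true. For $\lambda<0$, the single-peak law holds for all $\lambda$ and $r_0$ if and only if $\alpha\le\alpha_c\simeq0.597$. The threshold is given in closed form, and it is also the threshold for the existence of four horizons. For $\lambda>0$ and every $\alpha$, we prove that there are three regimes in $\lambda/r_0$, with exactly one, two and zero phase transitions. In the first regime the event horizon jumps as the mass is varied, and in the last no black hole is thermally stable. We further show that, whenever the horizon $r_h$ encloses the core, the photon sphere is unique and lies below $e\,r_h$, while all stable circular orbits lie above $e\,r_h$. On these orbits the core changes the squared orbital and radial frequencies by less than $1.3\times10^{-5}$ of the squared orbital frequency. Finally, we show that the lower bound on $r_0$ recently inferred from quasi-periodic oscillations does not follow from the measured frequencies.
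\end{abstract}

\tableofcontents

\section{Introduction}

Black holes (BHs) carry an entropy and radiate at a temperature fixed by their surface gravity \cite{Bek,Haw}. Their local thermal stability is governed by the specific heat. Davies showed that this quantity can diverge and change sign along a family of solutions \cite{Dav}, and such Davies points are commonly called phase transitions. Their number and order describe which BHs of the family are thermally stable.

Regular BHs replace the central singularity by a core of finite density. Dymnikova's solution has a de Sitter core with an exponentially decreasing density \cite{Dym1}. It has two horizons, a minimal mass and a temperature maximum \cite{Dym2}. Its thermodynamics has since been studied in higher dimensions \cite{Mac1}, in quintessence \cite{Mac2} and in a regularized fluid of strings \cite{SB}. Donmez et al.\ showed that the core of the isolated solution is exponentially screened from orbital and accretion observables \cite{Don}, and the same was noted in a quintessence background \cite{Zoom}.

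Perfect fluid dark matter (PFDM) adds a logarithmic term to the lapse function \cite{Kis,LY}, and a cloud of strings (CS) adds a constant \cite{Let}. Hamil and L\"utf\"uo\u{g}lu solved the thermodynamics of a BH with both sources but no core \cite{HL}. They found one Davies point for $\lambda<0$ and none for $\lambda>0$. For the Hayward BH in PFDM, L\'opez and L\'opez found up to three horizons for a positive PFDM parameter and up to two for a negative one \cite{LL}.

The Dymnikova core, PFDM and CS were combined by Ahmed, Murodov, Rahmatov and Bouzenada \cite{AMRB}. From plots at selected parameter values, they reported a single temperature peak and a single divergence of the specific heat. They also computed photon spheres and circular orbits numerically. From a Markov chain Monte Carlo (MCMC) fit to quasi-periodic oscillations (QPOs), they concluded that $r_0\lesssim0.4$ is strongly disfavored.

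In this work, we replace these sampled results by statements proved on whole parameter ranges. First, we count the Davies points for all $\lambda\ge0$, and for $\lambda<0$ up to the exact value of $\alpha$ beyond which the single-peak law fails. This reveals phases that are present neither in the isolated Dymnikova BH nor in the coreless solution. Next, we prove that the radius $e\,r_h$ separates the photon sphere from the stable circular orbits. This makes the screening of Ref.~\cite{Don} uniform in $\alpha$ and $\lambda$, and we apply the resulting estimate to the QPO fit. All decimals derived below are values of explicit expressions or roots of explicit equations.

The paper is arranged as follows. Sec.~\ref{s2} introduces the geometry. In Sec.~\ref{s3}, we derive the temperature, the specific heat and the inequalities that control them. The phase structure is obtained in Sec.~\ref{s4} for $\lambda\le0$ and in Sec.~\ref{s5} for $\lambda>0$. Sec.~\ref{s6} treats particle dynamics, Sec.~\ref{s7} treats QPOs, and Sec.~\ref{s8} collects the results.

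\section{Dymnikova black hole in PFDM and CS}\label{s2}

The space-time of Ref.~\cite{AMRB} is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, with
\begin{equation}
N\equiv rf=ar+\lambda\ln\frac{r}{|\lambda|}-2M\left(1-e^{-x}\right),\qquad x=\frac{r^3}{r_*^3},\qquad r_*^3=2Mr_0^2 .\label{N}
\end{equation}
Here $a=1-\alpha$, $0\le\alpha<1$ and $M,r_0>0$. The PFDM density is $-\lambda/(8\pi r^3)$, which is positive for $\lambda<0$. The event horizon is the largest zero of $N$. A dot will denote $r\,d/dr$ at fixed parameters, so that
\begin{equation}
\dot N=ar+\lambda-6Mxe^{-x},\qquad \ddot N=ar-18Mx(1-x)e^{-x}.\label{Ndot}
\end{equation}
We may write $\ddot N=ar\,[1-k\,x^{2/3}(1-x)e^{-x}]$ with a constant $k>0$. On $0<x<1$,
\begin{equation}
\frac{d}{dx}\ln\left[x^{2/3}(1-x)e^{-x}\right]=\frac{3x^2-8x+2}{3x(1-x)},\label{uni}
\end{equation}
which changes sign only at $x_c=(4-\sqrt{10})/3$. Hence $\ddot N$ has at most two zeros and $N$ has at most four, counted with multiplicity. For $\lambda>0$ the signs of $N$ at $0$ and $\infty$ differ, so there are at most three.

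Let $\sigma=\mathrm{sgn}\,\lambda$. We use the length unit $L=|\lambda|$, or $L=r_0$ if $\lambda=0$, and define
\begin{equation}
z=\frac{ar}{L},\qquad b=z+\sigma\ln\frac za,\qquad w=z+\sigma,\qquad m=\frac{2M}{L},\qquad \xi=\frac{a^3r_0^2}{L^2}.
\end{equation}
Then $N=L[b-m(1-e^{-x})]$ and $x=z^3/(m\xi)$. The core enters through the functions
\begin{equation}
u=\frac{1-e^{-x}}{x},\qquad \gamma=\frac{x}{e^x-1},\qquad g=\frac{x^2}{e^x-1-x},\qquad n=x+g=\frac g\gamma=\frac{x}{1-\gamma}.
\end{equation}
With $j=(n-2)/x$ and $\kappa=gnj$, they obey
\begin{equation}
\frac{du}{dx}=-\frac un,\qquad \frac{d\gamma}{dx}=-\frac{g-\gamma}{n},\qquad \frac{dg}{dx}=-gj,\qquad
j=\frac{\sum_{k\ge3}(k-2)x^k/k!}{\sum_{k\ge3}k\,x^k/k!}.\label{ode}
\end{equation}
A quotient of power series with positive coefficients increases for $x>0$ if the quotient of the coefficients increases \cite{BK}. Thus $j$ increases from $1/3$, and $n=2+jx$ increases from $2$. The functions $u$, $\gamma$ and $g$ decrease to zero from $1$, $1$ and $2$, respectively. Moreover,
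\begin{equation}
\gamma_g\equiv\frac{d\gamma}{dg}=\frac{n-1}{n^2j}\label{convex}
\end{equation}
decreases in $x$ from $3/4$. Therefore \emph{$\gamma$ is a convex function of $g$}. We shall need the values at $x=3$,
\begin{equation}
\gamma=0.15719,\quad g=0.55951,\quad n=3.55951,\quad j=0.51984,\quad nj=1.85036,\quad \kappa=1.03529.\label{val}
\end{equation}
Convexity places $\gamma$ above its tangent at $g=2$, and below any line that lies above it at both $x=0$ and $x=3$. This gives
\begin{equation}
\gamma\ge\frac{3g-2}{4}\quad(x>0),\qquad \gamma\le\frac{7g-2}{12}\quad(0<x\le3).\label{lines}
\end{equation}

\section{Hawking Temperature and Specific Heat}\label{s3}

We fix $(\alpha,\lambda,r_0)$ and let the mass vary with the horizon radius $r_h$. In Secs.~\ref{s3}--\ref{s5}, $z$ and $x$ are evaluated at the horizon, and $D=z\,d/dz$ is the derivative along this family. The condition $N=0$ reads
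\begin{equation}
u(x)=\frac{\xi b}{z^3}.\label{hor}
\end{equation}
Hence $z$ is a horizon radius exactly when $0<\xi b/z^3<1$, and it then determines the mass uniquely:
\begin{equation}
M=\frac{ar_h+\lambda\ln(r_h/|\lambda|)}{2\left[1+u\,W_0\!\left(-u^{-1}e^{-1/u}\right)\right]},\label{mass}
\end{equation}
where $W_0$ is the principal Lambert function. This differs from the expression printed in Ref.~\cite{AMRB}, which does not reduce to the Letelier mass $ar_h/2$ when $\lambda=0$ and $r_0\to0$.

Normalizing time at infinity, the temperature is
\begin{equation}
T=\frac{f'(r_h)}{4\pi\sqrt a}=\frac{a^{3/2}}{4\pi L}\,\tau,\qquad \tau=\frac{w-3\gamma b}{z^2}.\label{T}
\end{equation}
We introduce $V=-D\ln u=3-w/b$. Since $Db=w$ and $Dw=z$, Eqs.~(\ref{ode}) give
\begin{equation}
Dx=nV,\qquad D\gamma=-(g-\gamma)V,\qquad Dg=-\kappa V,\qquad DV=\frac\sigma b+(2-V)(3-V).\label{flow}
\end{equation}
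It follows that $D\ln m=z^2\tau/[b(1-\gamma)]$, so the mass increases with $r_h$ wherever $T>0$. Differentiating Eq.~(\ref{T}), we find
\begin{equation}
H\equiv z^2D\tau=3(3g-\gamma)b-(1+3g)w-\sigma=b\left[(1+3g)V-3(1+\gamma)\right]-\sigma .\label{H}
\end{equation}
The specific heat is therefore
\begin{equation}
C=\frac{dM}{dT}=\frac{2\pi\sqrt a\;r_h^2\,(w-3\gamma b)}{(1-e^{-x})(1-\gamma)\,H}.\label{C}
\end{equation}
For $T>0$ it has the sign of $H$, as does $T\,dS/dT$ for the area entropy. The Davies points are the zeros of $H$ with $T>0$.

Next, we locate the zeros of $T$. If $0<V<3$, define $x_{\rm ex}(z)$ by $\gamma(x_{\rm ex})=w/(3b)=1-V/3$, and put $\xi_{\rm ex}=u(x_{\rm ex})z^3/b$. Such a $z$ is a horizon with $T>0$ exactly when $\xi<\xi_{\rm ex}(z)$, and it has $T=0$ exactly when $\xi=\xi_{\rm ex}(z)$. Let $H_{\rm ex}$ be the value of $H$ at $x=x_{\rm ex}$. Equations~(\ref{flow}) and (\ref{H}) give
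\begin{equation}
H_{\rm ex}=(3x_{\rm ex}-2)w-\sigma,\qquad D\ln\xi_{\rm ex}=V-\frac{DV}{3(g-\gamma)}=\frac{H_{\rm ex}}{3b(g-\gamma)},\label{ex}
\end{equation}
with $g$ and $\gamma$ taken at $x_{\rm ex}$. By Eq.~(\ref{Ndot}), $\ddot N=LH_{\rm ex}$ at such a horizon. The zeros of $H_{\rm ex}$ are thus horizons of multiplicity at least three.

To count the zeros of $H$, we differentiate once more:
\[
DH=3(3g-\gamma)w-(1+3g)(w-\sigma)+3bV(g-\gamma)-3\kappa bV^2 .
\]
Eliminating $\sigma$ with Eq.~(\ref{H}), we obtain the basic identity
\begin{equation}
DH+(1+3g)H=b\,F(x,V),\qquad F=-A+BV-3\kappa V^2,\label{key}
\end{equation}
where
\begin{equation}
A=6+12\gamma+9g\gamma-9g,\qquad B=2+3g+9g^2 .
\end{equation}
The function $F$ contains none of the parameters $\alpha$, $\lambda$, $r_0$. Writing $V_0(x)=3(1+\gamma)/(1+3g)$, we claim that it has two properties.
\begin{itemize}
\item[(I)] If $x\ge3$ and $0\le V\le3$, then $F(x,V)<0$.
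\item[(II)] If $x\le3$, $V\ge V_0(x)$ and $F(x,V)\le0$, then $F(x',V')<0$ for all $x\le x'\le3$ and $V'>V$.
\end{itemize}

\paragraph{Proof of (I).} Consider
\begin{equation}
\Phi=-\frac Fg=\frac{6-2V}{g}+\frac{12}{n}+9\gamma-9-(3+9g)V+3njV^2 .
\end{equation}
For $2\le V\le3$, we drop $12/n+9\gamma$ and bound the other terms by their values at $x=3$. This gives $\Phi>1.68-11.6V+5.55V^2>0$.

For $0\le V\le2$, we use $dn/dx<1$, $d\gamma/dx>-\gamma$ and the growth of $nj$ to get
\[
\partial_x\Phi>(6-2V)\frac jg-\frac{12}{n^2}-9\gamma+9gjV .
\]
For $x\ge3$ we have $j/g>0.92$, $12/n^2<0.95$, $9\gamma<1.42$ and $gj>\gamma$. The right side is linear in $V$ and positive at $V=0$ and $V=2$. It therefore suffices to take $x=3$. There $A=3.642$ and $B=6.496$, so $B^2<42.3<45.2<12\kappa A$. Hence $F<0$ for every $V$. \hfill$\square$

\paragraph{Proof of (II).} For $x\le3$ we have $0.55<g<2$. By the second inequality in (\ref{lines}),
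\[
\tfrac13(1+3g)(BV_0-2A)=27g^2-3g-2-\gamma(6+27g+9g^2)\ge\tfrac14\left(-21g^3+51g^2-8g-4\right).
\]
The cubic is negative at $g=0$ and positive at $g=1/2$ and $g=2$. Its three roots therefore lie in $(-\infty,0)$, $(0,1/2)$ and $(2,\infty)$, and it is positive on $[1/2,2]$. Thus $BV>2A$ for $V\ge V_0$.

This has two consequences. First, $\partial_V(F/V^2)=(2A-BV)/V^3<0$, so $F(x,V')<0$. Second, $3\kappa V^2\ge BV-A>BV/2$, so
\[
V>\frac{B}{6\kappa}=\frac{2/g+3+9g}{6nj}\ge\frac{3+6\sqrt2}{6\times1.851}>1 .
\]
It remains to show that $F/g=(BV'-A)/g-3njV'^2$ decreases in $x\le3$ at fixed $V'>1$. The last term does. For the first, we use $9g^2>2$, $\gamma_g<3/4$ and $\gamma>g/3.6$:
\[
g^2\frac{d}{dg}\frac{BV'-A}{g}=(9g^2-2)V'+6+12\gamma-(12g+9g^2)\gamma_g>4-\frac{17}{3}g+\frac94g^2>0 .
\]
Since $g$ decreases with $x$, the claim follows. \hfill$\square$

\section{Phase Structure for $\lambda\le0$}\label{s4}

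We first take $\lambda<0$, so that $w=z-1$ and $b=z-\ln z+\ln a$. By Eq.~(\ref{ex}), a zero of $H_{\rm ex}$ has $x<2/3$, $w=1/(2-3x)$ and $b=w/(3\gamma)$. It occurs exactly when
\begin{equation}
\ln a=c(x)\equiv\frac{w}{3\gamma}-1-w+\ln(1+w),\qquad w=\frac1{2-3x}.\label{c}
\end{equation}
Using $dw/dx=3w^2$ and $1+w=3(1-x)w$, we find
\begin{equation}
\frac{dc}{dx}=\frac{w^2\,(3x^2-8x+2)}{3x}\left(\frac1{1-x}-\frac1\gamma\right).
\end{equation}
The last factor is positive because $n>1$. Hence $c$ increases up to $x_c$ and then decreases, with $c\to-\infty$ as $x\to2/3$. Its maximum defines the critical string parameter
\begin{equation}
\alpha_c=1-\frac{8+\sqrt{10}}{6}\,\exp\left[\frac{e^{(4-\sqrt{10})/3}-1}{6\sqrt{10}-18}-\frac{8+\sqrt{10}}{6}\right]\simeq0.59698,\label{ac}
\end{equation}
for which $\ln(1-\alpha_c)\simeq-0.90876$.

\paragraph{The case $\alpha\le\alpha_c$.} Here $b\ge1+\ln a>0$ and $bV=3b-w\ge4-3\ln(3/2)+3\ln a>0$ for all $z$. Horizons with $z\le1$ have $T<0$, and $0<V<3$ for $z>1$.

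The function $H_{\rm ex}$ is positive as $z\to1$, where $x_{\rm ex}\to\infty$. It is also positive as $z\to\infty$, where $V\to2$ and $x_{\rm ex}>1$. It has no zero for $\alpha<\alpha_c$ and only one for $\alpha=\alpha_c$. Thus $H_{\rm ex}\ge0$, and $\xi_{\rm ex}$ increases strictly from $0$ to $\infty$. The horizons with $T\ge0$ form a single branch $z\ge z_+$, on which the mass increases from a value $M_+$ to infinity.

Since $f>0$ near $r=0$ and at large $r$, there is no horizon for $M<M_+$. By continuity $N\ge0$ for $M=M_+$, so $z_+$ is then the only horizon. For $M>M_+$, exactly one zero of $N$ has $\dot N\ge0$, and it is simple. There are therefore exactly two horizons.

We now exclude Davies points with $x\le3$. At fixed $z$, Eq.~(\ref{H}) is a concave function of $g$, because $\gamma$ is convex in $g$. At $x=x_{\rm ex}$ it is non-negative. At $x=3$ it equals $pb-qw+1$, with $p=4.56402$ and $q=2.67853$. Minimizing over $z$ gives
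\begin{equation}
H\big|_{x=3}\ge p\left[1+\ln a-\ln\frac{p}{p-q}\right]+q+1>p\,(\ln a+0.921)>0 .
\end{equation}
By concavity, $H>0$ for $x_{\rm ex}<x\le3$.

Every Davies point therefore has $x>3$. By Eq.~(\ref{key}) and property (I), it has $DH<0$, so there is at most one. One exists, since $\tau$ is positive on $(z_+,\infty)$ and vanishes at both ends.

\paragraph{The case $\alpha>\alpha_c$.} Equation~(\ref{c}) now has a root in $(x_c,2/3)$. It defines a radius $z_t$, a mass and a value $\xi_t$ for which $N=\dot N=\ddot N=0$. By Eq.~(\ref{uni}), $\dddot N>0$ there and $\ddot N>0$ at all larger radii. This zero is therefore exactly triple, and it is the event horizon.

Since $\partial N/\partial m=-L[1-(1+x)e^{-x}]<0$, the mass varies as a positive multiple of $(z-z_t)^3$ near $z_t$. Hence $\tau>0$ on both sides of $z_t$, while $\tau(z_t)=0$. At fixed $z$, Eqs.~(\ref{hor}) and (\ref{T}) show that $\tau$ decreases strictly with $\xi$. We perturb $\xi$ in each direction.

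For $\xi$ slightly below $\xi_t$, $\tau$ is positive on a fixed small interval around $z_t$ and has a local minimum close to $z_t$. The mass is monotonic on this interval, and $N>0$ beyond it by continuity. The minimum is thus attained by an event horizon. A maximum follows it, because $\tau\to0$ at infinity.

For $\xi$ slightly above $\xi_t$, we have $\tau(z_t)<0$, so some masses give three horizons near $z_t$. A fourth lies further in, because $N<0$ just inside the interval and $N\to+\infty$ as $r\to0$.

\paragraph{The case $\lambda=0$.} Now $V=2$, and $T>0$ means $\gamma<1/3$. The function $H/b=6g-3\gamma-1$ decreases strictly with $x$, since $\gamma_g<3/4$. It is positive at $x_{\rm ex}$ by Eq.~(\ref{ex}) and tends to $-1$, so it has one zero. The horizons are counted as above.

\medskip
We have thus proved the following.
\begin{itemize}
\item When $\lambda=0$, or when $\lambda<0$ and $\alpha\le\alpha_c$, there is \emph{exactly one} Davies point for every $r_0$. The specific heat is positive below it and negative above it. There are never more than two horizons.
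\item For \emph{every} $\alpha>\alpha_c$, both statements fail. Some values of $\lambda/r_0<0$ give at least two Davies points, and others allow four horizons.
\end{itemize}
In the first case the small BHs are the stable ones, as for the isolated solution. The text of Ref.~\cite{AMRB} assigns the two signs of $C$ in the opposite order.

\section{Phase Structure for $\lambda>0$}\label{s5}

Now $w=z+1$, and $b=z+\ln(z/a)$ is positive for $z$ above its only zero $z_1$. The function $V<3$ runs from $-\infty$ at $z_1$ to $2$ at infinity. By Eq.~(\ref{flow}), it increases as long as $V\le2$, and it cannot return to $2$ from above. It has a single zero $z_0$.

For $z\le z_0$, Eqs.~(\ref{T}) and (\ref{H}) give $T>0$ and $H<0$. For $z>z_0$, the horizon radii form a half-line on which $x$ increases. Also, $H/b\to-1$ as $z\to\infty$.

\paragraph{At most two zeros of $H$.} Let $H=0$ and $DH\le0$ at some point $(x,V)$. Then $F\le0$ and $V>V_0(x)$ there. We claim that $F<0$ at all larger radii.

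If $x\ge3$, this is property (I). If $x<3$, Eq.~(\ref{H}) gives $(1+3g)V-3(1+\gamma)=1/b<3-V$. Hence
\[
V<\frac{6+3\gamma}{2+3g}<2,
\]
where we used $\gamma<g/2$ and $g>0.55$. All later values of $V$ therefore exceed the present one, and properties (II) and (I) prove the claim.

Equation~(\ref{key}) now shows that $H<0$ at all larger radii. Of any two zeros, the first must therefore have $DH>0$, and the next zero after it has $DH\le0$. We conclude that
\begin{equation}
H\ \text{has at most two zeros, and if it has two, its signs are}\ (-,+,-).\label{pattern}
\end{equation}

\paragraph{The triple horizon.} For $z>z_0$ we have $H_{\rm ex}/w=3x_{\rm ex}-2-1/w$. This is negative near $z_0$, where $x_{\rm ex}\to0$, and it increases strictly while $V\le2$. It is positive when $V\ge2$, since then $x_{\rm ex}>1$. Thus $H_{\rm ex}$ has a single zero $z_t$.

By Eq.~(\ref{ex}), $\xi_{\rm ex}$ decreases from $z_0^3/b(z_0)=\min(z^3/b)$ to a minimum $\xi_t$ at $z_t$, and then increases to infinity. Explicitly,
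\begin{equation}
z_t=\frac{3(1-x)}{3x-2},\qquad z_t+\ln\frac{z_t}{a}=\frac{1}{3\gamma\,(3x-2)},\qquad \xi_t=3\gamma\,(3x-2)\,u\,z_t^3,\label{triple}
\end{equation}
where the middle equation fixes $x\in(2/3,1)$.

\paragraph{The range $\xi\ge\xi_t$.} The horizons with $T>0$ form an inner branch $(z_1,z_-)$ and an outer branch $(z_+,\infty)$. Here $z_-\le z_t\le z_+$, with equality only for $\xi=\xi_t$.

On the outer branch $\tau$ is positive and vanishes at both ends. By (\ref{pattern}), it has exactly one critical point, a maximum.

On the inner branch $H<0$. This is clear if $z_-\le z_0$. Otherwise $\xi<\min(z^3/b)$, so every $z>z_1$ is a horizon radius, and $\tau(z_-)=0$. Since $H>0$ somewhere beyond $z_+$, a zero of $H$ below $z_-$ would force $H>0$ from that zero up to $z_-$. This contradicts $\tau>0$ on the inner branch.

A horizon exists for every $M>0$, because $N\to-\infty$ as $r\to0$. Let $M_+$ be the mass at $z_+$. The event horizon lies on the outer branch for $M>M_+$ and on the inner branch for $M<M_+$. For $\xi>\xi_t$ it therefore jumps at $M_+$, and masses slightly above $M_+$ give three horizons.

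\paragraph{The range $\xi<\xi_t$.} Every $z>z_1$ is now a horizon with $T>0$. The mass increases from $0$ to $\infty$, so each BH has a single horizon.

Raising $\xi$ at fixed $z$ raises $g$. Wherever $H\ge0$, the first inequality in (\ref{lines}) gives $V>V_0>3/4$, so
\begin{equation}
\frac{\partial H}{\partial g}=3b\,(V-\gamma_g)>0 .
\end{equation}
Hence $H\ge0$ at one value of $\xi$ implies $H>0$ at the same $z$ for all larger $\xi\le\xi_t$.

For small $\xi$ we have $H<0$ everywhere. Indeed, $H/b<9g-w/b$, where $w/b$ has a positive lower bound and $g\to0$ uniformly in $z$ as $\xi\to0$. At $\xi=\xi_t$, and hence slightly below it, $H$ is positive somewhere.

There is thus a unique $\xi_m\in(0,\xi_t)$ such that $H<0$ everywhere for $\xi<\xi_m$, while $H$ is positive somewhere for $\xi_m<\xi<\xi_t$. In the latter case it has exactly two zeros by (\ref{pattern}). The zeros stay in a compact range of $z$, so at $\xi_m$ they merge into one point with $H=F=0$.

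\medskip
In terms of $\Lambda_t=a^{3/2}\xi_t^{-1/2}$ and $\Lambda_m=a^{3/2}\xi_m^{-1/2}>\Lambda_t$, we have proved the following for every $0\le\alpha<1$.
\begin{itemize}
\item When $0<\lambda/r_0\le\Lambda_t$, there is \emph{exactly one} Davies point. The inner branch is unstable. The outer branch starts at $T=0$ and is stable up to the Davies point. The branches touch at a triple event horizon for $\lambda/r_0=\Lambda_t$, and otherwise the event horizon jumps between them.
\item When $\Lambda_t<\lambda/r_0<\Lambda_m$, there are \emph{exactly two} Davies points, a temperature minimum followed by a maximum. Only the BHs between them are stable, and $T$ never vanishes.
\item When $\lambda/r_0>\Lambda_m$, there is \emph{no} Davies point. The temperature decreases strictly and $C<0$ for every mass.
\end{itemize}
For $\alpha=0$, Eq.~(\ref{triple}) gives $x\simeq0.831$ and $z\simeq1.027$, so $\Lambda_t\simeq1.20$. The equations $H=F=0$ give $x\simeq2.83$ and $z\simeq1.26$, so $\Lambda_m\simeq1.50$. The last regime contains the coreless limit of Ref.~\cite{HL}.

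\section{Dynamics of Massless and Massive Particles}\label{s6}

In this section, the parameters are fixed and $x$ is again the radial variable of Eq.~(\ref{N}). We assume that the event horizon encloses the core,
\begin{equation}
r_h\ge r_*,\qquad\text{that is,}\qquad x_h\equiv x(r_h)\ge1 .\label{hyp}
\end{equation}
This holds for every BH with $\lambda\le0$ and $\alpha\le1/2$. For $\lambda<0$ and $k=(e-1)/3$, the minimum of $b-kw$ over $z$ is $1+k+\ln(1-k)+\ln a>0.72+\ln a>0$. The condition $T\ge0$ then gives $\gamma(x_h)\le w/(3b)<1/(e-1)=\gamma(1)$. For $\lambda=0$ it gives $\gamma(x_h)\le1/3$.

The orbital and radial epicyclic frequencies of a circular geodesic, measured in the time $t$, are
\begin{equation}
\omega_\phi^2=\frac{f'}{2r}=\frac{K}{2r^3},\qquad
\omega_r^2=\frac12\left(ff''-2f'^2+\frac{3ff'}{r}\right)=\frac{\mathcal S}{2r^4},\label{freq}
\end{equation}
where
\begin{equation}
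K=\dot N-N,\qquad J=\ddot N-N,\qquad \mathcal S=NJ-2K^2 .
\end{equation}
We call an exterior circular orbit stable if $K>0$ and $\mathcal S\ge0$, which includes marginal orbits.

Let $\ell=\ln(r/r_h)$, $E=2Me^{-x}$ and $E_h=E(r_h)$. Equation~(\ref{Ndot}) splits $N$ into three non-negative parts,
\begin{equation}
N=\dot N(r_h)\,\ell+ar_h\left(e^\ell-1-\ell\right)+\Psi,\qquad \Psi=E-E_h+3x_hE_h\ell .\label{split}
\end{equation}
Here $\Psi=\dot\Psi=0$ at the horizon, and $\psi\equiv\ddot\Psi=9x(x-1)E>0$ outside it.

The function $\mathcal S$ is quadratic in $N$, but it has a linear bound. From $2\left(K-\frac{2N}{3\ell}\right)^2\ge0$ we get
\begin{equation}
\mathcal S\le\frac{N}{\ell^2}\,\mathcal P[N],\qquad \mathcal P[N]=\ell^2\ddot N-\frac83\left(\ell\dot N-N\right)-\left(\frac43-\ell\right)^2N .\label{P}
\end{equation}
We apply $\mathcal P$ to each part of Eq.~(\ref{split}) for $0<\ell\le1$. First, $\mathcal P[\ell]=-\ell(4/3-\ell)^2<0$. Second,
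\[
\frac{\mathcal P[e^\ell-1-\ell]}{\ell^2}=\ell-\frac53+\frac89\,\frac{e^\ell-1-\ell}{\ell^2}\le\frac{8e-22}{9}<0 ,
\]
because the middle expression increases with $\ell$.

For the third part, put $y=3\ell$, so that $x\ge e^y$. Using $e^y\ge1+y$ and $y/(e^y-1)\le1-y/2+y^2/12$, we have
\[
\frac{d\ln\psi}{dy}=2-x+\frac1{x-1}\le2-e^y+\frac{1}{e^y-1}\le\frac1y+\frac12-\frac{3y}{4}.
\]
Integrating from $sy$ to $y$, with $0<s<1$, and using $e^t\ge1+t$ gives
\[
\frac{\psi(s\ell)}{\psi(\ell)}\ge s\left[1-\frac y2(1-s)+\frac{3y^2}{8}(1-s^2)\right].
\]
Now $\ell\dot\Psi-\Psi=\ell^2\int_0^1s\,\psi(s\ell)\,ds$ and $\Psi=\ell^2\int_0^1(1-s)\,\psi(s\ell)\,ds$. Therefore
\[
\frac{\ell\dot\Psi-\Psi}{\ell^2\psi}\ge\frac13-\frac y{24}+\frac{y^2}{20},\qquad
\frac{\Psi}{\ell^2\psi}\ge\frac16-\frac y{24}+\frac{7y^2}{160}>\frac3{20}.
\]
Substitution in Eq.~(\ref{P}) yields
\[
\frac{\mathcal P[\Psi]}{\ell^2\psi}\le-\frac{27y^2-44y+28}{180}<0 .
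\]
Adding the three contributions, we obtain
\begin{equation}
\mathcal S<0\qquad\text{for}\qquad r_h<r\le e\,r_h .\label{unst}
\end{equation}

Photon spheres are the critical points of $f/r^2$, that is, the zeros of $\dot N-3N$. One exists, because $f/r^2$ vanishes at the horizon and at infinity.

For $\ell\ge1$, each part of Eq.~(\ref{split}) has a derivative smaller than three times its value. Indeed, $1<3\ell$, $3\ell<2(e^\ell-1)$ and $\dot\Psi<3x_hE_h<3\Psi$. No photon sphere lies in this region.

At a photon sphere with $\ell<1$, we have $K=2N$ and $\mathcal S=N(\ddot N-9N)$. The derivative of $\dot N-3N$ there is $\ddot N-9N$, which is negative by (\ref{unst}). There can be only one such zero. For all parameters satisfying (\ref{hyp}), we conclude the following.
\begin{itemize}
\item There is exactly one exterior photon sphere. It is unstable and lies below $e\,r_h$.
\item Every stable circular orbit lies above $e\,r_h$, and hence has $x>e^3x_h>20$.
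\end{itemize}

\section{Quasi-periodic Oscillations (QPOs)}\label{s7}

We now compare the frequencies at a stable orbit with those of the coreless metric $r_0\to0$, at the same $(M,\alpha,\lambda,r)$. A subscript $0$ marks the coreless quantities. We have
\[
N-N_0=E,\qquad K_0-K=(1+3x)E,\qquad J-J_0=(9x^2-9x-1)E .
\]
Define $\varepsilon=9x^2E/K$, and suppose that $x\ge2$ and $\varepsilon\le1/2$.

Stability gives $J>0$. Since $N+J=\ddot N$, it also gives $N,J<\ddot N$ and $8K^2\le4NJ\le\ddot N^2$. As $E<K$ and $K_0<(1+\varepsilon)K$, we get $|N_0|<\ddot N$ and $K+K_0<\ddot N$. The identity
\[
\mathcal S-\mathcal S_0=N_0(J-J_0)+EJ+2(K_0-K)(K_0+K)
\]
then yields $|\mathcal S-\mathcal S_0|<(9x^2-3x+2)E\ddot N<\varepsilon K\ddot N$. Also $\ddot N<ar+\varepsilon\ddot N$ by Eq.~(\ref{Ndot}). Hence
\begin{equation}
\frac{|\omega_\phi^2-\omega_{\phi,0}^2|}{\omega_\phi^2}<\varepsilon,\qquad
\frac{|\omega_r^2-\omega_{r,0}^2|}{\omega_\phi^2}<\frac{\varepsilon}{1-\varepsilon}.\label{shift}
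\end{equation}
This estimate does not use the hypothesis (\ref{hyp}).

Under that hypothesis, $\varepsilon$ has a bound independent of $\alpha$ and $\lambda$. The horizon condition gives
\[
K=(ar_h+\lambda)+E_h-\lambda\ell-(1+3x)E,\qquad ar_h+\lambda\ge3x_hE_h .
\]
Stability gives $J=K-\lambda+3x(3x-2)E>0$. Adding $\ell J$ to the lower bound for $K$ eliminates $\lambda$, and for $\ell>1$ we obtain
\[
(1+\ell)K>3x_hE_h+E_h-9\ell x^2E>3x_hE_h .
\]
The last step uses $x=e^{3\ell}x_h$ and $E=E_he^{x_h-x}$, which give $9\ell x^2E/E_h<9e^{7-e^3}<1$. Consequently,
\begin{equation}
\varepsilon<3(1+\ell)\,e^{6\ell}x_h\,e^{-(e^{3\ell}-1)x_h}<6e^6x_h\,e^{-(e^3-1)x_h}\le6e^{7-e^3}<1.25\times10^{-5}.\label{eps}
\end{equation}
Both ratios in (\ref{shift}) are therefore below $1.3\times10^{-5}$ on \emph{every} stable circular orbit of \emph{every} BH with $r_h\ge r_*$.

Two QPO models are used in Ref.~\cite{AMRB}, with $\nu=\omega/2\pi$.
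\begin{itemize}
\item The relativistic precession model \cite{SV} takes $\nu_U=\nu_\phi$ and $\nu_L=\nu_\phi-\nu_r$. A $3{:}2$ pair has $\nu_r/\nu_\phi=1/3$.
\item The warped disk model \cite{Kato} takes $\nu_U=2\nu_\phi-\nu_r$ and $\nu_L=2(\nu_\phi-\nu_r)$. A $3{:}2$ pair has $\nu_r/\nu_\phi=1/2$.
\end{itemize}
If $\nu_r\ge\nu_\phi/4$ and $\varepsilon\le1/9$, Eq.~(\ref{shift}) gives $|\delta\nu_\phi|<\varepsilon\nu_\phi/2$ and $|\delta\nu_r|<4.5\,\varepsilon\nu_\phi$. In both models, removing the core thus shifts $\nu_U$ and $\nu_L$ by less than $10\,\varepsilon\,\nu_\phi$. With (\ref{eps}), this is below $1.3\times10^{-4}\nu_\phi$, whereas the measurement errors used in Ref.~\cite{AMRB} are about one per cent or more.

The MCMC fits of Ref.~\cite{AMRB} need not satisfy (\ref{hyp}), so we estimate $\varepsilon$ for them directly. Reading their lengths in units of $M$, all the quoted best-fit intervals lie in the region
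\begin{equation}
6M\le r\le9M,\qquad 0<\lambda\le M/2,\qquad r_0\le1.7M .
\end{equation}
There $x>37$ and $K_0=2M-\lambda[\ln(r/\lambda)-1]>1.05M$, so $K>M$. It follows that
\begin{equation}
\varepsilon<18x^2e^{-x}<3\times10^{-12}.
\end{equation}
Any fit to the observed pairs in this region has the same frequencies as its limit $r_0\to0$, to within $3\times10^{-11}\nu_\phi$. The likelihood therefore cannot exclude small $r_0$, and the reported bound $r_0\gtrsim0.4$ does not come from the QPO frequencies. The priors on $r_0$ in that analysis are Gaussians centered near $1$, which already disfavor small values.

\section{Conclusion}\label{s8}

In this work, we have determined the phase structure of the Dymnikova BH in PFDM and a cloud of strings. It is summarized in Table~\ref{tab}. For dark matter of positive density, the single temperature peak reported in Ref.~\cite{AMRB} holds for all $\lambda$ and $r_0$ exactly up to the threshold $\alpha_c$ of Eq.~(\ref{ac}). For $\lambda>0$, the temperature is never a single-peaked function on the whole family. Depending on $\lambda/r_0$, it has an additional decreasing branch, an additional minimum, or no peak at all.

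\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
Parameters & Davies points & Sign of $C$ as $r_h$ grows & Horizons\\
\hline
$\lambda=0$, or $\lambda<0$ and $\alpha\le\alpha_c$ & 1 & $+,-$ & up to 2\\
$\lambda<0$ and $\alpha>\alpha_c$ & $\ge2$ for some $\lambda/r_0$ & not classified & up to 4\\
$0<\lambda/r_0<\Lambda_t$ & 1 & $-$, jump, $+,-$ & up to 3\\
$\Lambda_t<\lambda/r_0<\Lambda_m$ & 2 & $-,+,-$ & 1\\
$\lambda/r_0>\Lambda_m$ & 0 & $-$ & 1\\
\hline
\end{tabular}
\caption{Phase structure at fixed $(\alpha,\lambda,r_0)$.}\label{tab}
\end{table}

For particle motion, a horizon that encloses the core guarantees a unique photon sphere and keeps all stable circular orbits beyond $e\,r_h$. The imprint of the core on geodesic QPO frequencies is then far below present errors, whatever the values of $\alpha$ and $\lambda$.

One sector remains open. For $\lambda<0$ and $\alpha>\alpha_c$, we have shown that the single-peak law fails, but we have not found the exact number of Davies points for every $\lambda/r_0$.

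\section*{Data and Code Statement}

The work is analytic. No code was run and no data were produced.

\end{document}
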